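\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Hitting probabilities and capacity for critical percolation]{Hitting probabilities and Riesz capacity for critical percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider critical bond percolation on $\Z^d$, $d>6$, with the mean-field two-point function. This covers the nearest-neighbour model for $d\ge 11$ and sufficiently spread-out models for all $d>6$. We determine, up to constants, the probability that the cluster of a vertex meets an arbitrary set, in terms of the $(d-4)$-dimensional Riesz capacity. This proves the conjecture of Asselah, Schapira and Sousi (2025) that their percolation capacity is comparable to the Riesz capacity. We also find the order of the expected capacity of the intersection, for every positive index.
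\end{abstract}

\maketitle

\section{Introduction}

Let $\cC(z)$ be the open cluster of a vertex $z$ in critical bond percolation on $\Z^d$, and let $A\subset\Z^d$ be a deterministic set. This paper is about two questions.
\begin{enumerate}
\item[(1)] What is the order of magnitude of $\P(\cC(z)\cap A\ne\varnothing)$?
\item[(2)] How large is the set $\cC(z)\cap A$?
\end{enumerate}

For $d>6$, large critical clusters are expected to resemble the range of a critical branching random walk. For that model, Question (1) is answered by the Riesz capacity of index $d-4$ \cite{ASS23}. The same capacity describes the polar sets of super-Brownian motion \cite{Dynkin}. The proofs use the branching property, which percolation clusters do not have.

For percolation, Question (1) has been answered for particular sets. When $A$ is a point, it asks for the two-point function, which was found by the lace expansion \cite{HHS,Hara,FH}. When $A$ is the complement of a ball, it asks for the one-arm exponent, which was found by Kozma and Nachmias \cite{KN}. The closest work to ours is that of Asselah, Schapira and Sousi \cite{ASS25}. They showed that for finite $A$ the probability $\P(z\lra A)$, divided by the two-point function, converges as $z\to\infty$, and they called the limit the p-capacity of $A$. They found its order for balls, and conjectured that it is always comparable to the Riesz capacity of index $d-4$. The lower bound is a second moment estimate. To our knowledge, the upper bound has remained open.

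We prove this conjecture, with bounds that hold at every distance. Theorems \ref{T:hit} and \ref{T:all} answer Question (1) for all sets, and Theorem \ref{T:int} addresses Question (2).

Fix integers $d\ge7$ and $R\ge1$, and join $x,y\in\Z^d$ by an edge when $0<\|x-y\|_1\le R$. Let $\P$ be the law of Bernoulli bond percolation on this graph at the critical parameter $p_c$, and let $\tau(x,y)=\P(x\lra y)$. We write $|x|$ for the maximum norm and $\ang{x}=\max\{|x|,1\}$. Our only assumption, in force throughout, is
\begin{equation}\label{T}
\tau(x,y)\asymp\ang{x-y}^{2-d},\qquad x,y\in\Z^d.
\end{equation}
This is a theorem for $R=1$ and $d\ge11$ \cite{Hara,FH}, and for every $d\ge7$ when $R$ is large \cite{HHS}. In the other cases, such as $R=1$ and $7\le d\le10$, our results are conditional on \eqref{T}.

\begin{definition}
Let $\beta>0$. The $\beta$-energy of a finitely supported measure $\mu$ on $\Z^d$ is
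\[
\mathscr E_\beta(\mu)=\sum_{a,b}\ang{a-b}^{-\beta}\mu(a)\mu(b).
\]
The Riesz capacity of a finite set $A\ne\varnothing$ is $\Capa_\beta(A)=1/\min_\mu\mathscr E_\beta(\mu)$, the minimum being over probability measures on $A$. We set $\Capa_\beta(\varnothing)=0$.
\end{definition}

\begin{theorem}\label{T:hit}
There is $C<\infty$ such that for all $z\in\Z^d$, $r\ge1$ and $A\subset\{a: r\le|a-z|\le2r\}$,
\begin{equation}\label{E:hit}
C^{-1}r^{2-d}\Capa_{d-4}(A)\le\P(z\lra A)\le C\,r^{2-d}\Capa_{d-4}(A).
\end{equation}
\end{theorem}

Taking $r=\dist(z,A)$ and letting $z\to\infty$ gives the conjecture of \cite{ASS25}.

\begin{corollary}
There is $C<\infty$ such that for every finite $A\subset\Z^d$,
\[
C^{-1}\Capa_{d-4}(A)\le\liminf_{|z|\to\infty}\frac{\P(z\lra A)}{\tau(0,z)}\le\limsup_{|z|\to\infty}\frac{\P(z\lra A)}{\tau(0,z)}\le C\Capa_{d-4}(A).
\]
\end{corollary}

The next result removes all restrictions on $A$. Its form is that of Labutin's estimate \cite{Labutin} for large solutions of $\Delta u=u^2$.

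\begin{theorem}\label{T:all}
Let $A\subset\Z^d\setminus\{z\}$ be finite or infinite, and let $A_k=\{a\in A:2^k\le|a-z|<2^{k+1}\}$. Then, with constants independent of $z$ and $A$,
\[
\P(z\lra A)\asymp\sum_{k\ge0}2^{-k(d-2)}\Capa_{d-4}(A_k).
\]
\end{theorem}

For example, a $(d-4)$-dimensional cube of side $n\ge2$ has $\Capa_{d-4}\asymp n^{d-4}/\log n$. So the cluster of the origin meets the subspace $\{x:x_1=r,\ x_2=x_3=x_4=0\}$, $r\ge2$, with probability of order $1/(r^2\log r)$.

For Question (2) we measure the intersection by its capacities.

\begin{theorem}\label{T:int}
Let $z,r,A$ be as in Theorem \ref{T:hit}. For every $\beta>0$,
\begin{equation}\label{E:int}
\E\big[\Capa_\beta(\cC(z)\cap A)\big]\asymp r^{2-d}\Capa_{d-4+\beta}(A).
\end{equation}
If $\cC_1,\dots,\cC_k$ are independent copies of $\cC(z)$, then
\begin{equation}\label{E:many}
\P(\cC_1\cap\dots\cap\cC_k\cap A\ne\varnothing)\asymp r^{k(2-d)}\Capa_{k(d-4)}(A).
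\end{equation}
The constants depend on $\beta$ and $k$, but not on $z$, $r$ or $A$.
\end{theorem}

Analogous questions are answered in the work of Lee and Xiao \cite{LX} on the Brownian sheet, which continues that of Khoshnevisan and Shi \cite{KS}. They obtain the upper bound by turning the hitting event into a measure on the target and bounding its energy. In place of the strong Markov property they pin the sheet at a point, which leaves an independent remainder that can hit the target again, and they apply Cairoli's maximal inequality. They then find the size of the intersection by a codimension argument, which we adapt to prove Theorem \ref{T:int}.

Our upper bound also rests on bounding the energy of a measure on the target. We explore the cluster in a slightly thinned configuration and restart it from a sparse random set of its points. This yields our main estimate, Proposition \ref{P:pair}: a cluster that hits one set also hits a second, separated set with the probability predicted by branching. The energy is then bounded by a recursion over cubes, of the kind used by Lyons \cite{Lyons} for percolation on trees. Proposition \ref{P:pair} enters only the correction term of this recursion, so its constant does not accumulate over the scales. We also use gluing under the triangle condition \cite{AN,BA}, a comparison of local enhancements as in \cite{AG}, and chaining as in \cite{GRR}.

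Section 2 collects facts about capacity and connection probabilities. Section 3 proves Proposition \ref{P:pair}, and Section 4 proves Theorems \ref{T:hit} and \ref{T:all}. The codimension argument is in Section 5.

The letters $c,C$ denote positive finite constants that may change from line to line. Unless we say otherwise, they depend only on $d$ and $R$. We write $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$, and $\#A$ for the cardinality of $A$. The event that $z$ is connected to each of $a_1,\dots,a_k$ is written $\{z\lra a_1,\dots,a_k\}$.

\section{Riesz capacity and connection probabilities}

A cube of side $\ell$ is a translate of $\{0,\dots,\ell-1\}^d$. Let $L\ge2$ be an integer and $Q_0$ a cube of side $L^m$. Divide $Q_0$ into $L^d$ equal cubes, its children, and continue down to single points. Let $\mathscr Q$ be the tree of all these cubes, including $Q_0$, and let $\ell(Q)$ be the side of $Q$. The following comparison is standard; see \cite{PP}.

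\begin{lemma}\label{L:tree}
For every measure $\mu$ on $Q_0$, with constants depending only on $d,L,\beta$,
\[
\mathscr E_\beta(\mu)\asymp\mathscr T_\beta(\mu):=\sum_{Q\in\mathscr Q}\ell(Q)^{-\beta}\mu(Q)^2.
\]
\end{lemma}

\begin{proof}
If $a,b\in Q$, then $\ang{a-b}\le\ell(Q)$. Hence $\sum_{Q\ni a,b}\ell(Q)^{-\beta}\le C\ang{a-b}^{-\beta}$, which gives $\mathscr T_\beta\le C\mathscr E_\beta$. Conversely, let $k\ge0$ be the least integer with $L^k\ge\ang{a-b}$. Then $a$ and $b$ lie in equal or adjacent cubes of side $L^k$, and $\ang{a-b}^{-\beta}\le L^\beta L^{-k\beta}$. Since $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$, we get $\mathscr E_\beta\le3^dL^\beta\mathscr T_\beta$.
\end{proof}

We use the Harris and BK inequalities and Russo's formula as in \cite{Grimmett}, and write $\circ$ for disjoint occurrence. We also need two published consequences of \eqref{T}. The first is the one-arm bound of Kozma and Nachmias \cite{KN}:
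\begin{equation}\label{KN}
\P\big(0\lra\Z^d\setminus B(0,r)\big)\le Cr^{-2},\qquad r\ge1.
\end{equation}
In particular, all clusters are finite almost surely. The second is due to Hutchcroft, Michta and Slade \cite{HMS}: for $p\le p_c$, the two-point function $\tau_p$ at parameter $p$ satisfies
\begin{equation}\label{HMS}
\tau_p(0,x)\le C\ang{x}^{2-d}\exp\big(-c(p_c-p)^{1/2}|x|\big).
\end{equation}

Put $g(x)=\ang x^{2-d}$ and $G(x)=\ang x^{4-d}$. Since $d>6$, for all $a,x\in\Z^d$ and $r\ge1$,
\begin{gather}
(g*g)(x)\le CG(x),\qquad(g*G)(x)\le C\ang x^{6-d},\label{conv}\\
\sum_{w\in B(x,r)}g(w-a)\le Cr^2,\qquad\sum_{w\in B(x,r)}G(w-a)\le Cr^4.\label{ball}
\end{gather}
One of $\ang{a-x}$ and $\ang{b-x}$ is at least $\ang{a-b}/2$, so
\begin{equation}\label{3G}
g(a-x)g(b-x)\le Cg(a-b)\big[g(a-x)+g(b-x)\big].
\end{equation}
Three connected points are joined to some vertex $x$ by edge-disjoint open paths. Thus BK, \eqref{3G} and \eqref{conv} give
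\begin{equation}\label{3pt}
\P(a\lra b,w)\le C\sum_xg(a-x)g(b-x)g(w-x)\le Cg(a-b)\big[G(w-a)+G(w-b)\big].
\end{equation}

\begin{lemma}\label{L:mom}
Let $\P^-$ be a product measure whose edge parameters are at most $p_c$. Let $\pi$ be a random open self-avoiding path that starts at $y$ or is empty. For every event $H$ and all $r,\rho\ge1$,
\begin{align*}
\E^-\big[\#(\pi\cap B(y,r));H\big]&\le Cr^2\big(\rho^{1/4}\P^-(H)+\rho^{-d}\big),\\
\E^-\big[\#(\cC(y)\cap B(y,r));H\big]&\le Cr^4\big(\rho^{1/4}\P^-(H)+\rho^{-d}\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $Y_1=r^{-2}\#(\pi\cap B(y,r))$ and $Y_2=r^{-4}\#(\cC(y)\cap B(y,r))$. Listing $k$ vertices of $\pi$ in the order of their visits, we get from BK and \eqref{ball} that $\E^-Y_1^k\le k!\,C^k$.

For $Y_2$ we use the tree-graph inequality \cite{AN}. It bounds $\P(y\lra w_1,\dots,w_k)$ by a sum, over binary trees with leaves $y,w_1,\dots,w_k$ and over the positions of their internal vertices, of the product of $\tau$ over the edges of the tree. By \eqref{3pt} and \eqref{ball},
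\[
\sum_{w\in B(y,r)}\sum_x\tau(a,x)\tau(x,b)\tau(x,w)\le Cr^4\tau(a,b).
\]
Removing the leaves one at a time gives $\E^-Y_2^k\le C_k$. Finally, $\E^-[Y_i;H]\le\rho^{1/4}\P^-(H)+\rho^{-d}\,\E^-Y_i^{4d+1}$.
\end{proof}

\section{Hitting two separated sets}

This section is devoted to the following inequality, in which the sets $A_1$ and $A_2$ may have any shape.

\begin{proposition}\label{P:pair}
There is $c>0$ with the following property. If $r=|x_1-x_2|\ge20$, $A_i\subset B(x_i,r/20)$ for $i=1,2$, and $|z-x_1|\ge10r$, then
\begin{equation}\label{E:pair}
\P(z\lra A_1,\ z\lra A_2)\ge c\,\frac{\P(z\lra A_1)\,\P(z\lra A_2)}{r^{d-4}\,g(z-x_1)}.
\end{equation}
\end{proposition}

We begin with two lemmas about a single set. Let $\rho\ge4R$ be an integer and $\varnothing\ne A\subset B(x,\rho)$. Let $H_y$ be the event that $y$ is joined to $A$ by an open path inside $B(x,3\rho)$. On $H_y$, let $\pi_y$ be the first such self-avoiding path in some fixed ordering; off $H_y$, let $\pi_y$ be empty. Put
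\[
v(y)=\P(H_y),\qquad V(t)=\sum_{|y-x|\ge t}v(y).
\]
Note that $v$ vanishes outside $B(x,3\rho)$.

\begin{lemma}\label{L:cut}
If $|z-x|\ge6\rho$, then $\P(z\lra A)\le Cg(z-x)\,\rho^{-2}\,V(2\rho)$.
\end{lemma}

\begin{proof}
Let $U=\{y:2\rho\le|y-x|\le3\rho\}$, so that $\tau(z,y)\le Cg(z-x)$ on $U$. Take an open self-avoiding path from $z$ to $A$, and consider the part after its last visit to the complement of $B(x,3\rho)$. Let $y_0,\dots,y_n$ be the longest initial piece of this part that lies in $U$. Then $|y_n-y_0|\ge\rho-2R\ge\rho/2$.

Suppose first that $n+1\ge\rho^2$. Then $\{z\lra y\}\circ H_y$ occurs for at least $\rho^2$ points $y\in U$. By BK and Markov's inequality, this has probability at most $Cg(z-x)\rho^{-2}V(2\rho)$.

Now suppose that $n+1<\rho^2$. Choose $m$ with $2^{m-1}<n+1\le2^m$, so that $2^m<2\rho^2$, and put
\[
\Delta_\ell=\sum_{\substack{0\le i<j\le n\\ j-i<\ell}}|y_j-y_i|^4.
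\]
Let $\bar y_k$ be the average of the first $\min\{2^k,n+1\}$ points of the piece. By Jensen's inequality, $|\bar y_k-\bar y_{k-1}|^4\le8\cdot4^{-k}\Delta_{2^k}$ for $1\le k\le m$. Thus the distance from $y_0$ to the overall average $\bar y_m$ is at most $\sum_{k=1}^m(8\cdot4^{-k}\Delta_{2^k})^{1/4}$. The same bound holds for $y_n$. As $\sum_{k\le m}2^{k/8}\le C\rho^{1/4}$, there must be some $\ell\in\{2,4,\dots,2^m\}$ with
\begin{equation}\label{fast}
\Delta_\ell\ge c\rho^3\ell^{5/2}.
\end{equation}

Write $y'\lra_\ell y$ if $y'$ and $y$ are joined by an open path of at most $\ell$ edges. Then
\[
\Delta_\ell\le N_\ell:=\sum_{y',y\in U}|y-y'|^4\,\mathbf 1\big[\{z\lra y'\}\circ\{y'\lra_\ell y\}\circ H_y\big].
\]
If every open edge is deleted independently with probability $1/\ell$, a given path of at most $\ell$ edges survives with probability at least $1/4$. Hence $\P(y'\lra_\ell y)\le4\tau_{(1-1/\ell)p_c}(y',y)$, and \eqref{HMS} gives
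\[
\sum_{y'}|y-y'|^4\,\P(y'\lra_\ell y)\le C\ell^3.
\]
By BK, $\E N_\ell\le Cg(z-x)\ell^3V(2\rho)$. By \eqref{fast} and Markov's inequality, the second case has probability at most
\[
Cg(z-x)V(2\rho)\,\rho^{-3}\sum_{k:\,2^k<2\rho^2}2^{k/2}\le Cg(z-x)\rho^{-2}V(2\rho).\qedhere
\]
\end{proof}

The next lemma selects the points from which the cluster will be restarted. Given an integer $K\ge1$, we write $y^+=y+Ke_1$, where $e_1$ is the first unit vector.

\begin{lemma}\label{L:err}
If $\rho$ exceeds a suitable constant, there is a set $D\subset B(x,3\rho)$ such that $M:=\sum_{y\in D}v(y)\ge V(2\rho)$ and the following holds. Let $K\le\sqrt\rho/2$ and $\eta\in[0,1]$. Let $\P^-$ be a product measure in which each edge has parameter $p_c$ or $(1-\eta)p_c$. Assume that the edges of the second kind inside $B(x,3\rho)$ have both endpoints within distance $K$ of $D$. Then, with $C$ independent of $K$ and $\eta$,
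\begin{align}
\sum_{y\in D}\P^-(H_y)&\ge(1-C\eta\rho^2)M,\label{err0}\\
\sum_{y\in D}\sum_w\P^-(w\in\pi_y)\,G(w-y^+)&\le C(K^{6-d}+\rho^{-1/4})M,\label{err1}\\
\sum_{y,y'\in D}\P^-(H_y\cap H_{y'})\,G(y-y')&\le C\rho^2M.\label{err2}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{L:cut} and \eqref{T} give $V(2\rho)\ge c$, while $V\le(7\rho)^d$. Let $s=\lceil\sqrt\rho\,\rceil$. If $V(t-s)>2V(t)$ for all $t\in[3\rho/2,2\rho]$, then $V(\rho)\ge c\,2^{c\sqrt\rho}$, which is impossible for large $\rho$. So we can fix $t\in[3\rho/2,2\rho]$ with $V(t-s)\le2V(t)$. Let
\[
D=\{y:t\le|y-x|\le3\rho\},\qquad D^*=\{w:\dist(w,D)\le s\}.
\]
Then
\begin{equation}\label{layer}
M=V(t)\ge V(2\rho)\ge c,\qquad\sum_{w\in D^*}v(w)\le2M.
\end{equation}
By BK, under both $\P$ and $\P^-$ the event $\{w\in\pi_y\}$ has probability at most $\tau(y,w)v(w)$.

To prove \eqref{err0}, obtain $\P^-$ from $\P$ by deleting each edge of the second kind with probability $\eta$. The event $H_y$ is destroyed only if an edge of $\pi_y$ is deleted, and such an edge starts in $D^*$. Therefore, by \eqref{ball} and \eqref{layer},
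\[
M-\sum_{y\in D}\P^-(H_y)\le\eta\sum_{y\in D}\sum_{w\in D^*}\tau(y,w)v(w)\le C\eta\rho^2M.
\]

In \eqref{err1}, the terms with $|w-y|\le s$ have $w\in D^*$. By \eqref{conv} and \eqref{layer}, their sum is at most
\[
C\sum_{w\in D^*}v(w)\sum_yg(w-y)G(w-y-Ke_1)\le CK^{6-d}M.
\]
For the other terms, $|w-y^+|\ge|w-y|/2$. Lemma \ref{L:mom} and $M\ge c$ give
\[
\sum_{y\in D}\E^-\#(\pi_y\cap B(y,r))\le Cr^2\rho^{1/4}M.
\]
Summing over dyadic $r>s$ and using $d\ge7$, we bound these terms by $C\rho^{1/4}s^{6-d}M\le C\rho^{-1/4}M$.

For \eqref{err2}, note that $H_y$ and $H_{y'}$ occur disjointly if both occur and $y'\notin\cC(y)$. Hence
\[
\P^-(H_y\cap H_{y'})\le v(y)v(y')+\P^-(H_y,\ y'\in\cC(y)).
\]
Points of $D$ are at distance at least $\rho/2$ from $A$, so $v(y')\le C\rho^{-2}$ by \eqref{KN}. By \eqref{ball}, the first term contributes at most $C\rho^2M$. By Lemma \ref{L:mom}, the second contributes at most $C\rho^{1/4}M\sum_rr^{8-d}$, where $r$ runs over the powers of $2$ up to $12\rho$. This is at most $C\rho^{5/4}M$.
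\end{proof}

We now pass to the setting of Proposition \ref{P:pair}. Put
\[
\rho=\lfloor r/20\rfloor,\qquad\widehat B_i=B(x_i,4\rho),\qquad\kappa=g(z-x_1)\,\rho^{4-d}.
\]
Then $A_i\subset B(x_i,\rho)$, $20\rho\le|x_1-x_2|\le40\rho$ and $|z-x_1|\ge200\rho$.

\begin{lemma}\label{L:tripod}
Let $\rho$ exceed a suitable constant, and let $\eta\in[0,1]$. Let $\P^-$ be a product measure in which some edges with both endpoints in $\widehat B_1\cup\widehat B_2$ have parameter $(1-\eta)p_c$, and all other edges have parameter $p_c$. For $a_1\in\widehat B_1$, $a_2\in\widehat B_2$, $i\in\{1,2\}$ and $w\in\widehat B_i$,
\begin{align}
\P^-(z\lra a_1,a_2)&\ge(c-C\eta\rho^2)\,\kappa,\label{low3}\\
\P^-(z\lra a_1,a_2,w)&\le C\kappa\,G(w-a_i).\label{up4}
\end{align}
\end{lemma}

\begin{proof}
Put $a_0=z$ and $\Pi(u)=\prod_{j=0}^2g(a_j-u)$. By \eqref{3pt}, $\sum_u\Pi(u)\le C\kappa$. On the event $\{z\lra a_1,a_2\}$, choose a tripod, that is, a vertex $u$ and edge-disjoint open self-avoiding paths from $u$ to $a_0,a_1,a_2$. By BK and \eqref{3G}, the probability that there is a tripod containing a given vertex $w'$ is at most
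\begin{equation}\label{onleg}
C\sum_u\Pi(u)\Big[g(w'-u)+\sum_{j=0}^2g(w'-a_j)\Big].
\end{equation}

If $w$ is also connected to $z$, a further edge-disjoint path joins it to some vertex $w'$ of the tripod. We multiply \eqref{onleg} by $Cg(w-w')$ and sum over $w'$ to get
\[
\P(z\lra a_1,a_2,w)\le C\sum_u\Pi(u)\Big[G(w-u)+\sum_{j=0}^2G(w-a_j)\Big].
\]
Here $\ang{w-a_i}\le8\rho\le\ang{w-a_j}$ for $j\ne i$, so the sum over $j$ contributes at most $C\kappa G(w-a_i)$. Two applications of \eqref{3G} give $\Pi(u)\le Cg(z-x_1)\rho^{2-d}\sum_jg(a_j-u)$. Hence, by \eqref{conv},
\[
\sum_u\Pi(u)G(w-u)\le Cg(z-x_1)\rho^{2-d}\ang{w-a_i}^{6-d}\le C\kappa G(w-a_i).
\]
This proves \eqref{up4}.

By \eqref{onleg} and \eqref{ball}, the expected number of vertices of the tripod in $\widehat B_1\cup\widehat B_2$ is at most $C\rho^2\kappa$. Deleting edges as in the proof of \eqref{err0}, we see that \eqref{low3} follows once we show
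\begin{equation}\label{low3c}
\P(z\lra a_1,a_2)\ge c\kappa.
\end{equation}

Let $J$ be a large integer and $\rho\ge10J$. Let $X$ be the set of $u\in(5J\Z)^d$ with $5\rho\le|u-x_1|\le6\rho$. For $u\in X$, put $u_j=u+jJe_1$ for $j=0,1,2$. For $j\ne k$, the sets $\{a_j,u_j\}$ and $\{a_k,u_k\}$ are at distance at least $J$. Let $F_u$ be the event that $a_j\lra u_j$ for each $j$ and that $a_0,a_1,a_2$ lie in three different clusters.

Condition on $\cC(a_0)$ and then on $\cC(a_1)$. This shows that $\P(F_u)$ is at least the probability of the following event for three independent configurations: for each $k$, the $k$th configuration joins $a_k$ to $u_k$ by a path that avoids the cluster of $a_j$ in the $j$th configuration, for all $j<k$. A union bound and BK give
\[
\P(F_u)\ge\Big(1-\sum_{j<k}\epsilon_{jk}\Big)\prod_{j=0}^2\tau(a_j,u_j),\qquad
\epsilon_{jk}=\sum_{w'}\frac{\P(a_j\lra u_j,w')}{\tau(a_j,u_j)}\,\frac{\tau(a_k,w')\tau(w',u_k)}{\tau(a_k,u_k)}.
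\]
By \eqref{3pt}, \eqref{3G} and \eqref{conv},
\[
\epsilon_{jk}\le C\sum_{w'}\big[G(w'-a_j)+G(w'-u_j)\big]\big[g(w'-a_k)+g(w'-u_k)\big]\le CJ^{6-d}.
\]
Fix $J$ so that this is at most $1/6$. Then $\P(F_u)\ge cg(z-x_1)\rho^{4-2d}$.

The boxes $\Lambda_u=B(u,2J)$, $u\in X$, are disjoint. Let $F_u'$ be the event that, after all edges inside $\Lambda_u$ are closed, $a_0,a_1,a_2$ lie in three different clusters, each meeting $\Lambda_u$. Let $F''_u$ be the event that $F_u'$ occurs and all edges inside $\Lambda_u$ are open. Since $F_u\subset F_u'$ and $F'_u$ does not depend on these edges, $\P(F_u'')\ge c\,\P(F_u)$. Also, $F_u''\subset\{z\lra a_1,a_2\}$.

The events $F''_u$ are disjoint. Indeed, suppose that $F''_u$ and $F''_{u'}$ occur with $u\ne u'$. When the edges inside $\Lambda_u$ are closed, $\Lambda_{u'}$ lies in a single cluster. So two of the points $a_j$ are joined to $\Lambda_u$, and hence to each other, without visiting $\Lambda_{u'}$. This contradicts $F'_{u'}$. Summing over the at least $c\rho^d$ points of $X$ gives \eqref{low3c}.
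\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pair}]
We may assume that $A_1$ and $A_2$ are nonempty. If $\rho$ is bounded by a constant, then $\P(z\lra A_i)\le Cg(z-x_1)$, and the left side of \eqref{E:pair} is at least $cg(z-x_1)$ by the Harris inequality. So we may take $\rho$ as large as we need.

Let $D_i$ and $M_i$ be given by Lemma \ref{L:err} for $A_i\subset B(x_i,\rho)$. For $y\in D_i$, the symbols $H_y$, $\pi_y$ and $v(y)$ refer to $A_i$ and $B(x_i,3\rho)$. Let $K$ be a large integer, to be fixed in Step 3. For $y\in D_1\cup D_2$, let $\sigma_y$ be the straight path of $K$ edges from $y$ to $y^+$.

\medskip\noindent
\textit{Step 1: Thinning and sprinkling.}
Let $\P^-$ give parameter $(1-\eta)p_c$ to the edges of the segments $\sigma_y$, and $p_c$ to all other edges, where $\eta=\varepsilon\rho^{-2}$. By \eqref{err0} and \eqref{low3}, we can fix $\varepsilon\in(0,1/2]$ and $c_0>0$, independent of $K$, so that
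\begin{equation}\label{thin}
\sum_{y\in D_i}\P^-(H_y)\ge M_i/2,\qquad\P^-(z\lra y_1^+,y_2^+)\ge c_0\kappa\quad(y_1\in D_1,\ y_2\in D_2).
\end{equation}
Let $q=\min\{p_c/2,1-p_c\}$ and $\delta=\varepsilon'\rho^{-2}$, where $0<\varepsilon'\le\varepsilon p_cq^K/K$. Sample $\omega^-$ from $\P^-$, and independently mark each $y\in D_1\cup D_2$ with probability $\delta$. Let $\widetilde\omega$ be obtained from $\omega^-$ by opening $\sigma_y$ for every marked $y$.

We claim that no increasing event is more likely for $\widetilde\omega$ than under $\P$. Consider an increasing event that depends on the $K$ edges of one segment, and is neither empty nor certain. Suppose the parameters of these edges stay in $[p_c/2,p_c]$. By Russo's formula, raising them all by $\delta q^{-K}$ increases the probability of the event by at least $\delta$. Opening the whole segment with probability $\delta$ increases it by at most $\delta$. Conditioning on all other edges and marks, we can therefore replace one mark by this rise in the parameters without decreasing the probability of any increasing event. We do this for each mark in turn. Every edge lies in at most $K$ segments, so its total rise is at most $K\delta q^{-K}\le\eta p_c$. The claim follows.

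\medskip\noindent
\textit{Step 2: Restarting the cluster.}
Let $\omega^0$ and $\omega^1$ be independent samples from $\P^-$, independent of the marks. Let $S$ be the cluster of $z$ in $\omega^0$. We construct $\omega^-$ by using $\omega^0$ on the edges with an endpoint in $S$, and $\omega^1$ on all other edges. This configuration has law $\P^-$. From now on, $H_y$ and $\pi_y$ are evaluated in $\omega^1$, and $\mathbf P$ denotes the joint law.

Call $y\in D_1\cup D_2$ \emph{active} if $y$ is marked, $y^+\in S$, and $H_y$ occurs. For $y_1\in D_1$ and $y_2\in D_2$, let $\Omega(y_1,y_2)$ be the event that $y_1$ and $y_2$ are active, no other point is active, and $\pi_{y_1}$ and $\pi_{y_2}$ avoid $S$. These events are disjoint. On each of them $\pi_{y_1}$ and $\pi_{y_2}$ are open in $\omega^-$, so $z$ is joined to both $A_1$ and $A_2$ in $\widetilde\omega$. By Step 1,
\begin{equation}\label{sumOmega}
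\P(z\lra A_1,\ z\lra A_2)\ge\sum_{y_1,y_2}\mathbf P(\Omega(y_1,y_2)).
\end{equation}

\medskip\noindent
\textit{Step 3: Counting.}
The marks, the set $S$, and the restrictions of $\omega^1$ to $B(x_1,3\rho)$ and to $B(x_2,3\rho)$ are independent. Hence \eqref{thin} gives
\[
\sum_{y_1,y_2}\mathbf P(y_1,y_2\text{ active})\ge\tfrac14c_0\,\delta^2\kappa M_1M_2.
\]
By \eqref{up4} and \eqref{err1},
\begin{align*}
\sum_{y_1,y_2}\mathbf P(y_1,y_2\text{ active},\ \pi_{y_1}\cap S\ne\varnothing)
&\le\delta^2\sum_{y_1,y_2}v(y_2)\sum_w\P^-(w\in\pi_{y_1})\,\P^-(z\lra y_1^+,y_2^+,w)\\
&\le C(K^{6-d}+\rho^{-1/4})\,\delta^2\kappa M_1M_2.
\end{align*}
By \eqref{up4} with $w=y^+$, and \eqref{err2},
\begin{align*}
\sum_{y_1,y_2}\ \sum_{y\in D_1\setminus\{y_1\}}\mathbf P(y_1,y_2,y\text{ active})
&\le C\delta^3\kappa\sum_{y_1,y_2,y}v(y_2)\,\P^-(H_{y_1}\cap H_y)\,G(y-y_1)\\
&\le C\varepsilon'\,\delta^2\kappa M_1M_2.
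\end{align*}
The last two estimates also hold with the indices $1$ and $2$ exchanged. Therefore the right side of \eqref{sumOmega} is at least
\[
\big[\tfrac14c_0-C(K^{6-d}+\rho^{-1/4}+\varepsilon')\big]\delta^2\kappa M_1M_2,
\]
with $C$ independent of $K$ and $\varepsilon'$. Choose $K$ large, then $\varepsilon'$ small, and then $\rho$ large, so that the bracket is at least $c_0/8$. We obtain
\[
\P(z\lra A_1,\ z\lra A_2)\ge c\rho^{-4}\kappa M_1M_2.
\]
Lemma \ref{L:cut} gives $M_i\ge c\rho^2\,\P(z\lra A_i)/g(z-x_1)$, and \eqref{E:pair} follows.
\end{proof}

\section{Proofs of Theorems \ref{T:hit} and \ref{T:all}}

\begin{proof}[Proof of Theorem \ref{T:hit}]
We may assume that $A\ne\varnothing$.

\medskip\noindent
\textit{Part 1: Lower bound.}
For a measure $\mu$ on $A$, let $Y=\sum_a\mu(a)\mathbf 1\{z\lra a\}$. For $a,b\in A$ we have $G(b-z)\le r^{4-d}\le CG(b-a)$. So \eqref{T} and \eqref{3pt} give
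\begin{equation}\label{moments}
\E Y\ge cr^{2-d}\mu(A),\qquad\E Y^2\le Cr^{2-d}\mathscr E_{d-4}(\mu).
\end{equation}
Since $\P(z\lra A)\ge(\E Y)^2/\E Y^2$, optimizing over $\mu$ gives the lower bound in \eqref{E:hit}.

\medskip\noindent
\textit{Part 2: Upper bound.}
Fix an integer $L\ge2$ with $39^dL^{4-d}\le1/2$. If $r<20$, then $\#A\le C$ and $\Capa_{d-4}(A)\ge1$, so the bound follows from \eqref{T}. Otherwise, let $m$ be the largest integer with $L^m\le r/20$. Then $A$ is covered by a bounded number of cubes of side $L^m$. Capacity is monotone, so by a union bound we may assume that $A$ lies in one such cube $Q_0$. Note that $\dist(z,Q_0)\ge r/2\ge10L^m$.

Let $\mathscr Q$ be the tree of Section 2, restricted to the cubes that meet $A$. For $Q\in\mathscr Q$, put
\[
h(Q)=r^{d-2}\,\P(z\lra A\cap Q)>0.
\]
If $Q$ is not a point, let $\Sigma(Q)$ be the sum of $h$ over the children of $Q$. For any two different children $Q'$ and $Q''$, counting the children that are hit shows that
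\begin{equation}\label{incl}
\Sigma(Q)-h(Q)\ge r^{d-2}\,\P(z\lra A\cap Q',\ z\lra A\cap Q'').
\end{equation}
In any case, $\Sigma(Q)\ge h(Q)$.

Say that $Q'$ and $Q''$ are \emph{far} if their lowest corners are at distance at least $20\ell(Q)/L$. A given child fails to be far from at most $39^d$ children, including itself. If $Q'$ and $Q''$ are far, Proposition \ref{P:pair} applies to $A\cap Q'$ and $A\cap Q''$, with the two corners as $x_1$ and $x_2$. Here $|x_1-x_2|\le\ell(Q)$. There are at most $L^{2d}$ pairs of children, so \eqref{incl} yields
\begin{equation}\label{rec}
\ell(Q)^{4-d}\sum_{Q',Q''\text{ far}}h(Q')h(Q'')\le C\big(\Sigma(Q)-h(Q)\big).
\end{equation}

We now build a measure on $A$ from these hitting probabilities. Set $\theta(Q_0)=1$, and for each child $Q'$ of $Q$ set
\[
\theta(Q')=\theta^+(Q):=\theta(Q)\,\frac{h(Q)}{\Sigma(Q)}\le\theta(Q).
\]
Let $\nu(Q)=\theta(Q)h(Q)$. The sum of $\nu$ over the children of $Q$ is $\theta^+(Q)\Sigma(Q)=\nu(Q)$. Thus $\nu$ is a measure on $A$, of total mass $\nu(A)=r^{d-2}\P(z\lra A)$. Multiplying \eqref{rec} by $\theta^+(Q)^2$, we get
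\begin{align*}
\ell(Q)^{4-d}\sum_{Q',Q''\text{ far}}\nu(Q')\nu(Q'')
&\le C\theta(Q)\theta^+(Q)\big(\Sigma(Q)-h(Q)\big)\\
&=C\nu(Q)\big(\theta(Q)-\theta^+(Q)\big).
\end{align*}
For the pairs that are not far we use $2\nu(Q')\nu(Q'')\le\nu(Q')^2+\nu(Q'')^2$. By the choice of $L$,
\begin{equation}\label{step}
\ell(Q)^{4-d}\nu(Q)^2\le C\nu(Q)\big(\theta(Q)-\theta^+(Q)\big)+\frac12\sum_{Q'\text{ child of }Q}\ell(Q')^{4-d}\nu(Q')^2.
\end{equation}
The first term telescopes along the cubes containing each point of $A$:
\[
\sum_{Q:\,\ell(Q)>1}\nu(Q)\big(\theta(Q)-\theta^+(Q)\big)=\sum_{a\in A}\nu(a)\big(1-\theta(\{a\})\big)\le\nu(A).
\]
For single points, $\nu(a)\le h(\{a\})\le C$ by \eqref{T}, so $\sum_a\nu(a)^2\le C\nu(A)$. Summing \eqref{step} therefore gives
\[
\mathscr T_{d-4}(\nu)\le C\nu(A)+\tfrac12\mathscr T_{d-4}(\nu).
\]
All terms are finite, so $\mathscr E_{d-4}(\nu)\le C\nu(A)$ by Lemma \ref{L:tree}. Hence
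\[
\Capa_{d-4}(A)\ge\frac{\nu(A)^2}{\mathscr E_{d-4}(\nu)}\ge c\,\nu(A)=c\,r^{d-2}\,\P(z\lra A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Put $t_k=2^{-k(d-2)}\Capa_{d-4}(A_k)$. The upper bound follows from Theorem \ref{T:hit} and a union bound.

For the lower bound, note that $A_k$ has diameter at most $2^{k+2}$, so $4^kt_k\le C$. Let $n$ be the first index with $\sum_{j\le n}4^jt_j\ge1$, and let $n=\infty$ if there is none. In both cases $\sum_{j\le n}4^jt_j\le C$. If $n<\infty$, then
\[
\sum_{k>n}t_k\le C4^{-n}\le C\sum_{j\le n}t_j.
\]
So it suffices to show that $\P(z\lra A)\ge c\sum_{k\le N}t_k$ for every finite $N\le n$.

Choose a measure $\mu_k$ on $A_k$ whose mass and $(d-4)$-energy both equal $\Capa_{d-4}(A_k)$. Let $Y_k=\sum_a\mu_k(a)\mathbf 1\{z\lra a\}$. By \eqref{moments}, $\E Y_k\ge ct_k$ and $\E Y_k^2\le Ct_k$. Hence $\E[Y_kY_{k+1}]\le C(t_k+t_{k+1})$. If $j\le k-2$, $a\in A_k$ and $b\in A_j$, then \eqref{3pt} gives
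\[
\P(z\lra a,b)\le C2^{-k(d-2)}2^{-j(d-4)},
\]
so $\E[Y_jY_k]\le C4^jt_jt_k$. Thus $Y=\sum_{k\le N}Y_k$ satisfies $\E Y\ge c\sum_{k\le N}t_k$ and $\E Y^2\le C\sum_{k\le N}t_k$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Intersection with a fractal percolation and proof of Theorem \ref{T:int}}

As in \cite{LX}, we measure $\cC(z)\cap A$ by testing it against an independent random set whose hitting probabilities are known. Following Peres \cite{Peres}, we take fractal percolation as the test set.

Let $Q_0\supset A$ be a cube of side $2^m$, and let $\mathscr Q$ be the tree of Section 2 with $L=2$. Keep each cube $Q\ne Q_0$ independently with probability $2^{-\beta}$, and always keep $Q_0$. Let $\Gamma_\beta$ be the set of $a\in Q_0$ such that all cubes containing $a$ are kept.

\begin{lemma}\label{L:Lyons}
For all $E\subset Q_0$, with constants depending only on $d$ and $\beta$,
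\[
\P(\Gamma_\beta\cap E\ne\varnothing)\asymp2^{-m\beta}\Capa_\beta(E).
\]
\end{lemma}

\begin{proof}
Let $a\wedge b$ be the smallest cube of $\mathscr Q$ containing $a$ and $b$. The probability that this cube and all its ancestors are kept is $(\ell(a\wedge b)/2^m)^\beta$. Lyons' theorem \cite{Lyons} (see also \cite{BPP}) states that $\P(\Gamma_\beta\cap E\ne\varnothing)$ lies between $1/I$ and $2/I$, where
\[
I=\min_\mu\sum_{a,b}\big(2^m/\ell(a\wedge b)\big)^\beta\mu(a)\mu(b)
\]
and $\mu$ ranges over probability measures on $E$. Since $\ell(a\wedge b)^{-\beta}\asymp\sum_{Q\ni a,b}\ell(Q)^{-\beta}$, the double sum is comparable to $2^{m\beta}\mathscr T_\beta(\mu)$. Now apply Lemma \ref{L:tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}]
Take $\cC(z)$, $\Gamma_\beta$ and $\Gamma_{d-4}$ independent. Then $\Gamma_\beta\cap\Gamma_{d-4}$ has the law of $\Gamma_{d-4+\beta}$. We apply Lemma \ref{L:Lyons} given $\cC(z)$, then Theorem \ref{T:hit} given $\Gamma_\beta$, and then Lemma \ref{L:Lyons} twice more:
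\begin{align*}
2^{-m\beta}\,\E\big[\Capa_\beta(\cC(z)\cap A)\big]
&\asymp\P(\cC(z)\cap A\cap\Gamma_\beta\ne\varnothing)\\
&\asymp r^{2-d}\,\E\big[\Capa_{d-4}(A\cap\Gamma_\beta)\big]\\
&\asymp r^{2-d}\,2^{m(d-4)}\,\P(A\cap\Gamma_\beta\cap\Gamma_{d-4}\ne\varnothing)\\
&\asymp r^{2-d}\,2^{-m\beta}\Capa_{d-4+\beta}(A).
\end{align*}
This is \eqref{E:int}. By Theorem \ref{T:hit}, the probability in \eqref{E:many} is comparable to
\[
r^{2-d}\,\E\big[\Capa_{d-4}(\cC_2\cap\dots\cap\cC_k\cap A)\big].
\]
Applying \eqref{E:int} to $\cC_2,\dots,\cC_k$ in turn gives \eqref{E:many}.
\end{proof}

\end{document}
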